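# A short proof of C\*-norm uniqueness for smooth subalgebras and Rieffel algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabral, Forger and Melo proved that a dense \*-subalgebra of a C\*-algebra that is closed under smooth functional calculus has only one C\*-norm. They also showed that Rieffel's deformed function algebras have only one C\*-norm. We give short proofs of both theorems. The first follows from two identities of the form $x^2+y^2=w^2$. The second rests on the Calderón–Vaillancourt inequality and its converse, both of which we derive from one application of the fundamental theorem of calculus on a cube.

## 1. Statements and previous work

Let $B$ be a \*-subalgebra of a C\*-algebra $A$. Let $\dot A$ be $A$ if $A$ is unital, and its unitization otherwise. Put $\dot B=B+\mathbb C1\subseteq\dot A$.

As in [CFM], $B$ is *closed under smooth functional calculus* if $\varphi(h)\in\dot B$ whenever $h=h^*\in\dot B$ and $\varphi$ is smooth near the spectrum $\sigma(h)$ of $h$ in $\dot A$. Closure under *holomorphic* functional calculus is defined likewise, for all elements of $\dot B$. We call $B$ *spectrally invariant* if every element of $\dot B$ that is invertible in $\dot A$ is invertible in $\dot B$. A *C\*-seminorm* is a submultiplicative seminorm $p$ with $p(b^*)=p(b)$ and $p(b^*b)=p(b)^2$.

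**Theorem A.** *Let $B$ be a \*-subalgebra of a C\*-algebra $(A,\|\cdot\|)$, closed under smooth functional calculus. Every C\*-seminorm on $B$ is at most $\|\cdot\|$, and every C\*-norm on $B$ equals $\|\cdot\|$.*

Now let $C$ be a C\*-algebra, unital or not, and let $J$ be a real skew-symmetric $n\times n$ matrix. Let $\mathcal B$ be the Fréchet space of smooth functions $\mathbb R^n\to C$ that are bounded together with all their derivatives. Its seminorms are $\|\partial^\beta f\|_\infty$. Let $\mathcal S\subseteq\mathcal B$ be the space of Schwartz functions, with
$$\langle g,h\rangle=\int g(x)^*h(x)\,dx,\qquad \|g\|_E=\|\langle g,g\rangle\|^{1/2}.$$
The completion of $\mathcal S$ in this norm is a Hilbert $C$-module $E$. Rieffel's product is the oscillatory integral
$$(f\times_Jg)(x)=\iint f(x+Ju)\,g(x+v)\,e^{2\pi iu\cdot v}\,dv\,du,$$
which is an ordinary iterated integral when $g\in\mathcal S$.

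From [R, Chapters 2–4] we take only the facts that set up these algebras:

- With $\times_J$ and the pointwise involution, $\mathcal B$ is a \*-algebra and $\mathcal S$ is a \*-ideal.
- The operators $L_fg=f\times_Jg$ on $\mathcal S$ satisfy $\langle L_fg,h\rangle=\langle g,L_{f^*}h\rangle$.

Rieffel's C\*-norm is the operator norm $\|f\|_J=\|L_f\|$ on $E$. We will reprove that it is finite and is a norm.

**Theorem B.** *For every $C$ and $J$:*

1. *The seminorms*
$$T_0(f)=\|f\|_J,\qquad T_k(f)=\frac1{k!}\sum_{j_1,\dots,j_k=1}^n\|\partial_{j_1}\cdots\partial_{j_k}f\|_J$$
*generate the Fréchet topology of $\mathcal B$. They form a differential norm: they are \*-invariant, and $T_k(f\times_Jg)\le\sum_{i+j=k}T_i(f)T_j(g)$. In particular, the submultiplicative \*-norms $T_0+\dots+T_m$ generate the topology.*
2. *$\mathcal B$ and $\mathcal S$ are spectrally invariant in their C\*-completions, and are closed under smooth and holomorphic functional calculus.*
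3. *$\|\cdot\|_J$ is the only C\*-norm on $\mathcal B$ and the only C\*-norm on $\mathcal S$.*

*In fact, (2) and (3) hold for every \*-ideal of $\mathcal B$, closed or not.*

### Previous proofs

For dense $B$, Theorem A is the main theorem of [CFM] (Theorem 2.5, with Proposition 2.1). That proof uses Hilbert space representations and spectral radii to extend the unknown norm to $A$. Following [BC], it then shows that $B$ meets every closed ideal of $A$ densely. A shorter route adapts the textbook proof that injective \*-homomorphisms are isometric [Mu, Theorem 3.1.5]. One completes $B$ in the unknown norm, compares spectra, extends the inclusion to $A$, intertwines the two functional calculi, and applies a bump function.

Theorem B contains Theorems 3.5 and 3.8–3.11 of [CFM]; their K-theory corollary is recorded in Section 5. The proof in [CFM] has four ingredients:

- a Calderón–Vaillancourt theorem on $E$;
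- a converse inequality, obtained from the Heisenberg group action and Cordes's symbol map [Co2, Chapter 8], extended to Hilbert modules in [MM];
- the theory of differential Fréchet algebras [BIO];
- multiplier norms, to handle $\mathcal S$ and nonunital $C$.

The later paper [CM] also uses the symbol map. For scalar symbols, [FvL] gives another proof of the converse inequality, through modulation spaces of functions and operators. Part (1) is also closely related to Rieffel's theorem that deformation preserves smooth vectors [R, Theorem 7.1]. We use none of these results.

### What is new

The main contribution is the proofs.

- The proof of Theorem A uses only the axioms of the unknown norm. It needs no completion, representation, quotient or density argument.
- One elementary identity (Lemma 1) gives both the Calderón–Vaillancourt inequality and its converse, for arbitrary $C$. It replaces the group action, the symbol map, the module tensor products and the approximation of symbols. The converse needs one derivative in each variable, whereas the symbol map uses two.
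- Part (2) is obtained for all $C$ and all \*-ideals. In [CFM] it is proved for unital $C$, and for $\mathcal S$ only spectral invariance is stated.

## 2. Proof of Theorem A

Let $p$ be a C\*-seminorm on $B$. For commuting self-adjoint $x,y,w\in B$,
$$x^2+y^2=w^2\quad\Longrightarrow\quad p(x)\le p(w).\tag{1}$$
Indeed, $z=x+iy$ satisfies $z^*z=w^2$, so $p(x)=\frac12p(z+z^*)\le p(z)=p(w)$.

By the C\*-identity, it suffices to compare $p(h)$ and $\|h\|$ for self-adjoint $h\in B$. Note that $h\psi(h)\in B\dot B\subseteq B$ whenever $\psi$ is smooth near $\sigma(h)$.

*Upper bound.* Let $s>\|h\|$. Applying (1) to
$$(h^2)^2+\big(h\sqrt{s^2-h^2}\,\big)^2=(sh)^2$$
gives $p(h)^2\le s\,p(h)$. Hence $p(h)\le\|h\|$.

*Lower bound.* Suppose $p$ is a norm, and let $0<s<\|h\|$. Choose a real smooth function $\varphi$, compactly supported in $\{|t|>s\}$, with $\varphi(\pm\|h\|)=1$. Then $q=h\varphi(h)\neq0$. The function $\psi(t)=\varphi(t)\sqrt{t^2-s^2}$, extended by zero, is smooth. Applying (1) to
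$$(sq)^2+\big(h\psi(h)\big)^2=(hq)^2$$
gives $s\,p(q)\le p(hq)\le p(h)p(q)$. Since $p(q)>0$, we get $s\le p(h)$. Hence $\|h\|\le p(h)$. ∎

Implication (1) is a form of the classical trick that writes a self-adjoint contraction as the average of two unitaries. The bump function comes from the textbook argument mentioned above.

## 3. One identity and two inequalities

Write $\chi(x,\xi)=e^{2\pi ix\cdot\xi}$ and $\hat g(\xi)=\int\overline{\chi(x,\xi)}\,g(x)\,dx$. A *symbol* is a smooth function $a:\mathbb R^{2n}\to C$ that is bounded together with all its derivatives. It defines an operator on $\mathcal S$ by
$$\operatorname{Op}(a)g(x)=\int\chi(x,\xi)\,a(x,\xi)\,\hat g(\xi)\,d\xi.$$
Differentiation under the integral and integration by parts in $\xi$ show that the result lies in $\mathcal S$. Let $\|\operatorname{Op}(a)\|\in[0,\infty]$ be the operator norm for $\|\cdot\|_E$.

**Lemma 1.** *There are finitely many multi-indices $\alpha_k\in\{0,1\}^{2n}$ and kernels*
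$$K_k(x,\xi)=\chi(x,\xi)\,u_k(x)\,v_k(\xi),$$
*with $u_k,v_k$ bounded measurable scalar functions supported in $[0,1]^n$, such that every symbol satisfies*
$$a(y,\eta)=\sum_k\iint K_k(x-y,\xi-\eta)\,\partial^{\alpha_k}a(x,\xi)\,dx\,d\xi.\tag{2}$$
*These data depend only on $n$. The formula also holds with every $K_k$ replaced by $\overline{K_k}$.*

*Proof.* Write $z=(x,\xi)$ and $\rho(z)=\prod_{j=1}^{2n}(1-z_j)$. The fundamental theorem of calculus, applied in each of the $2n$ variables, gives
$$a(0)=\int_{[0,1]^{2n}}\partial_1\cdots\partial_{2n}(\rho\chi a)\,dz.$$
Expand by the Leibniz rule. Each derivative of $\rho\chi$ is $\chi$ times a polynomial, and each monomial is a function of $x$ times a function of $\xi$. This proves (2) at the origin, and translating $a$ proves it everywhere. Since $\rho$ is real, starting with $\bar\chi$ gives the conjugate kernels. ∎

**Proposition 2.** *Put $c_n=\sum_k\|u_k\|_2\|v_k\|_2$. Every symbol satisfies*
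$$\|\operatorname{Op}(a)\|\le c_n\max_{\alpha\in\{0,1\}^{2n}}\|\partial^\alpha a\|_\infty,\tag{3}$$
$$\|a\|_\infty\le c_n\max_{\alpha\in\{0,1\}^{2n}}\|\operatorname{Op}(\partial^\alpha a)\|.\tag{4}$$

*Proof.* Represent $C$ faithfully on a Hilbert space $\mathcal H$. For $g\in\mathcal S$,
$$\|g\|_E^2=\sup_{\zeta\in\mathcal H,\ \|\zeta\|\le1}\int\|g(x)\zeta\|^2\,dx,$$
so Plancherel's theorem in $L^2(\mathbb R^n,\mathcal H)$ gives $\|\hat g\|_E=\|g\|_E$. By Cauchy–Schwarz, $\|h\|_E=\sup_{\|g\|_E\le1}\|\langle g,h\rangle\|$. Therefore $\|\operatorname{Op}(a)\|$ is the norm, with respect to $\|\cdot\|_E$, of the $C$-valued form
$$\Lambda_a(g,h)=\iint\chi(y,\eta)\,g(y)^*a(y,\eta)\,h(\eta)\,dy\,d\eta,\qquad g,h\in\mathcal S.$$
Both inequalities use the factorization
$$\chi(x-y,\xi-\eta)=\chi(x,\xi)\,\chi(y,\eta)\,\overline{\chi(x,\eta)}\;\overline{\chi(y,\xi)}.\tag{5}$$

*Proof of (3).* Insert (2), with the conjugate kernels, into $\Lambda_a(g,h)$. Fubini's theorem applies because $g,h,u_k,v_k$ are integrable and $\partial^{\alpha_k}a$ is bounded. By (5),
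$$\Lambda_a(g,h)=\sum_k\iint\overline{\chi(x,\xi)}\;G_k(x,\xi)^*\,\partial^{\alpha_k}a(x,\xi)\,H_k(x,\xi)\,dx\,d\xi,$$
where
$$G_k(x,\xi)=\int\overline{\chi(y,\xi)}\,u_k(x-y)\,g(y)\,dy,\qquad H_k(x,\xi)=\int\chi(x,\eta)\,\overline{v_k(\xi-\eta)}\,h(\eta)\,d\eta.$$
Let $\zeta,\zeta'\in\mathcal H$ be unit vectors. Plancherel's theorem in $\xi$ gives
$$\iint\|G_k(x,\xi)\zeta\|^2\,d\xi\,dx=\iint|u_k(x-y)|^2\,\|g(y)\zeta\|^2\,dy\,dx\le\|u_k\|_2^2\,\|g\|_E^2.$$
Likewise, Plancherel's theorem in $x$ gives $\|H_k\zeta'\|_{L^2}\le\|v_k\|_2\|h\|_E$. By Cauchy–Schwarz,
$$|\langle\zeta,\Lambda_a(g,h)\zeta'\rangle_{\mathcal H}|\le\sum_k\|\partial^{\alpha_k}a\|_\infty\,\|u_k\|_2\|v_k\|_2\,\|g\|_E\|h\|_E.$$
This proves (3).

*Proof of (4).* For every symbol $b$ and all scalar $u,v\in L^1\cap L^2$,
$$\Big\|\iint\chi(x,\xi)\,u(x)\,v(\xi)\,b(x,\xi)\,dx\,d\xi\Big\|\le\|\operatorname{Op}(b)\|\,\|u\|_2\|v\|_2.\tag{6}$$
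For Schwartz $u,v$, this follows by evaluating $\Lambda_b(\bar uc,vc)$ and letting $c$ run through an approximate unit of $C$. The general case follows by approximating $u$ and $v$ simultaneously in $L^1$ and $L^2$.

By (5), the $k$-th term of (2) is $\chi(y,\eta)$ times the integral in (6), with
$$b=\partial^{\alpha_k}a,\qquad u(x)=\overline{\chi(x,\eta)}\,u_k(x-y),\qquad v(\xi)=\overline{\chi(y,\xi)}\,v_k(\xi-\eta).$$
Its norm is therefore at most $\|\operatorname{Op}(\partial^{\alpha_k}a)\|\,\|u_k\|_2\|v_k\|_2$. Summing over $k$ proves (4). ∎

Reproducing a symbol from its derivatives is the idea of the Cordes–Kato method [Co1, K]. Here each $\overline{K_k}$ is visibly the symbol of a rank-one operator, so no trace-class estimate is needed. The Plancherel step in (3) follows Hwang [H].

## 4. Functional calculus

The next lemma is standard in substance. The Fourier method goes back to Dixmier [D]; see [BEJ, BC, BIO], and [F] for a recent use. We include a full proof.

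Let $B$ be a \*-subalgebra of a C\*-algebra $A$, with derivations $\partial_1,\dots,\partial_n:B\to B$. Define $T_k$ as in Theorem B, using the norm of $A$, and put $s_m=T_0+\dots+T_m$. When $k$ derivations are applied to a product, there are $\binom ki$ ways for $i$ of them to fall on the first factor. Hence
$$T_k(ab)\le\sum_{i+j=k}T_i(a)T_j(b),\tag{7}$$
and each $s_m$ is a submultiplicative norm.

**Lemma 3.** *Suppose $B$ is complete for the family $(s_m)$. Then every \*-ideal $I$ of $B$, including $B$ itself, is spectrally invariant in its norm closure and is closed under smooth and holomorphic functional calculus.*

*Proof.* If $1\notin B$, extend the derivations to $\dot B$ by $\partial_j1=0$. Adding one dimension to a complete subspace of a Hausdorff locally convex space preserves completeness, and $I$ remains an ideal. So we may assume $1\in B$.

*Smooth calculus in $B$.* Let $h=h^*\in B$ and fix $m$. The exponential series converges in $B$, so $t\mapsto e^{ith}$ is a continuous map into $B$, with $s_m(e^{ith})\le e^{|t|s_m(h)}$.

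Given $t\in\mathbb R$, put $N=\lfloor|t|\rfloor+1$ and $u=e^{ith/N}$. All derivatives of $u$ of order at most $m$ have norm at most $M=m!\,e^{s_m(h)}$. A derivative of $u^N$ of order $k\le m$ is a sum of $N^k$ products. In each product, at most $k$ factors are differentiated, and the others are unitary. This derivative therefore has norm at most $(NM)^k$. Thus
$$s_m(e^{ith})=O\big((1+|t|)^m\big).$$
For $\varphi\in C_c^\infty(\mathbb R)$, the function $\hat\varphi$ decreases rapidly, so
$$\varphi(h)=\int\hat\varphi(t)\,e^{2\pi ith}\,dt$$
converges in $B$. A cutoff handles functions that are smooth only near $\sigma(h)$.

*Holomorphic calculus in $B$.* If $b\in B$ is invertible in $A$, the smooth calculus gives $b^{-1}=(b^*b)^{-1}b^*\in B$. Thus the resolvent of any element of $B$ takes values in $B$. It is continuous for each $s_m$, since inversion is continuous in any normed algebra. Hence the Cauchy integral defining the holomorphic calculus converges in $B$.

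*Ideals.* Let $b\in I$, and let $\varphi$ be holomorphic near $\sigma(b)\cup\{0\}$, or smooth near this set if $b=b^*$. Write $\varphi(t)-\varphi(0)=t\psi(t)$, with $\psi$ of the same kind. Then
$$(\varphi-\varphi(0))(b)=b\,\psi(b)\in IB\subseteq I.$$
Neither the set $\sigma(b)\cup\{0\}$ nor the calculus of functions vanishing at $0$ depends on the ambient C\*-algebra. So $\varphi(b)\in\dot I$, computed relative to the closure of $I$.

The general case reduces to this one. For an element $b+\lambda1$ of $\dot I$, translate $\varphi$ by $\lambda$; in the self-adjoint case, take $b=b^*$ and $\lambda$ real. If $0\notin\sigma(b)$, shrink the domain of $\varphi$ and set $\varphi=0$ near $0$. Finally, spectral invariance is the case $\varphi(z)=1/z$. ∎

## 5. Proof of Theorem B

Carrying out the $v$-integration in $f\times_Jg$ and substituting $\xi=-u$ gives
$$L_f=\operatorname{Op}(a_f),\qquad a_f(x,\xi)=f(x-J\xi).$$
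We have $\|a_f\|_\infty=\|f\|_\infty$. Each $\partial^\alpha a_f$ is a linear combination of the symbols $a_{\partial^\beta f}$ with $|\beta|=|\alpha|$, with coefficients independent of $f$. Proposition 2 therefore gives a constant $c=c(n,J)$ such that
$$\|f\|_J\le c\max_{|\beta|\le2n}\|\partial^\beta f\|_\infty,\qquad \|f\|_\infty\le c\max_{|\beta|\le2n}\|\partial^\beta f\|_J.\tag{8}$$
In particular, $f\mapsto L_f$ is a \*-homomorphism into the C\*-algebra of adjointable operators on $E$.

Differentiation under the integral gives $[\partial_j,L_f]=L_{\partial_jf}$ on $\mathcal S$. If $L_f=0$, then every $L_{\partial^\beta f}$ vanishes, so $f=0$ by (8). Thus $L$ is injective and $\|\cdot\|_J$ is a C\*-norm. Since commutators obey the Leibniz rule, the same formula shows that each $\partial_j$ is a derivation of $(\mathcal B,\times_J)$. It also commutes with the involution.

By (7), the $T_k$ form a differential norm. Applying (8) to all derivatives of $f$ shows that they generate the Fréchet topology of $\mathcal B$. This proves part (1). In particular, $\mathcal B$ is complete for the family $(s_m)$. Lemma 3 now gives part (2) for every \*-ideal of $\mathcal B$, including $\mathcal B$ and $\mathcal S$. Theorem A gives part (3). ∎

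**Remark (K-theory).** The standard density theorem [Bo, Théorème A.2.1] says that a continuous, dense, spectrally invariant inclusion of a Fréchet algebra in a Banach algebra induces isomorphisms in K-theory. By (8) and part (2), it applies to $\mathcal B$, and to $\mathcal S$ with its Schwartz topology. This recovers the K-theory corollary of [CFM] by the same deduction as there, now for every $C$.
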